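\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{assumH}{Assumption H}
\newtheorem*{assumM}{Assumption M}
\newcommand{\rmd}{\,\mathrm{d}}

\begin{document}

\title{Learning by Consuming: A Short Proof via Two-Part Tariffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{GHL} show that a menu of try-and-decide contracts maximizes revenue when a buyer learns his value by consuming. We give a short proof of this theorem. Each of their contracts is a two-part tariff with a prescribed trial size. If the buyer may choose the trial size himself, his surplus is a convex function of his valuation less the unit price, and global incentive compatibility becomes a one-line comparison of two integrals. The proof needs no first-order condition, no monotonicity or continuity of the trial size, and no assumption on the marginal rate of substitution. We also recover the qualitative properties of the optimal menu.
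\end{abstract}

\section{Introduction}

Many goods are tried before they are bought in full. A driver leases a car and later decides whether to keep it. A student attends a few lessons before paying for the rest of a course. In both cases a longer trial teaches the buyer more, and leaves less of the good on which to use what he has learned.

What should a monopolist charge for such a trial? \citet{GHL}, henceforth GHL, answer this question in a two-stage model with a divisible good. Their main theorem (their Proposition~1) says that an explicit menu of \emph{try-and-decide} contracts is optimal. Each contract names an advance payment, a trial quantity, and a unit price for the remainder.

The hard part is global incentive compatibility (IC), because the buyer's payoff lacks single crossing in his type and the trial quantity. GHL derive a first-order condition for that quantity and differentiate it to obtain monotonicity. They then express the loss from a misreport as a double integral of cross-partial derivatives. The integrand has no fixed sign, so they sign the integral case by case, using the first-order condition again together with an assumption on a marginal rate of substitution.

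We prove the theorem without any of these steps. The advance payment can be split into a fixed fee and a charge for the trial units \emph{at the second-stage unit price}. Every contract is thus a two-part tariff with the trial size prescribed. Now remove the prescription. This can only help a buyer who misreports. It does not help a truthful buyer: his valuation less his unit price is his virtual value, so the seller has already picked the trial he likes best. It therefore suffices to check IC for a menu of unrestricted two-part tariffs, and that follows from the law of demand.

On the technical side, the only tool is the elementary fact that a convex function is the integral of its subgradient. We use it once to bound revenue and once to verify IC. The result is somewhat stronger than the original, since it drops GHL's assumption on the marginal rate of substitution and allows the optimal trial size to jump or to be non-unique.

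The ideas we use have a long history. The revenue bound follows \citet{Myerson81}. Implementing a screening optimum by a menu of linear contracts, under which the agent picks the right action himself, goes back to \citet{LT}. In sequential screening, see \citet{CL} for refund contracts, \citet{ES} for a fee that buys a strike price equal to the inverse hazard rate, and \citet{BS} for two-part tariffs. Our comparison of integrals is an instance of the integral monotonicity condition in \citet{PST}.

The work closest in method is \citet{KLN10,KLN13}. In separable environments where information depends on past allocations, they align each agent's payoff with virtual surplus after the first report, and the later paper obtains a simple pricing scheme for a single buyer. GHL's model has this kind of additive separability, and we claim no novelty for the alignment principle. Their proofs are designed for many agents and an infinite horizon. They rest on dynamic Vickrey--Clarke--Groves payments and a separate verification of the first report, which in \citet{KLN10} is a coupling argument. Our contribution is to observe that GHL's prices already achieve the alignment, and that this reduces their theorem to a few lines. We invoke no result from these papers or from GHL.

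Section~\ref{sec:model} describes the model, and Section~\ref{sec:OR} solves the relaxed problem. Section~\ref{sec:O} states and proves the theorem, Proposition~\ref{prop:main}. Sections~\ref{sec:disc} and~\ref{sec:concl} contain a discussion and closing remarks, and the lemmas are proved in the Appendix. The theorem uses only Lemmas~\ref{lem:convex}--\ref{lem:demand}, whose proofs take a few lines each. Lemmas~\ref{lem:cutoff}--\ref{lem:pay} describe the optimal menu and play no part in its optimality.

\section{The Model}\label{sec:model}

We work in GHL's setting. A seller owns one divisible unit, and both parties are risk neutral. The buyer privately knows his first-stage type $v$, drawn from a distribution $G$ with a continuous density $g>0$ on $[0,1]$. He consumes $q_1\in[0,1]$, privately observes $v_2\sim F(\cdot|q_1)$, and then consumes $q_2\in[0,1-q_1]$. If he pays $t$, his payoff is $(v+v_2)(q_1+q_2)-t$. His outside option is zero.

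Each $F(\cdot|q)$ has mean zero and does not depend on $v$. We write $E_q$ for expectation under it. The distribution $F(\cdot|0)$ is a point mass at zero, and $F(y|q)\to F(y|0)$ as $q\downarrow0$ for $y\ne0$. For $q>0$, $F(\cdot|q)$ has a positive density on $\mathbb R$, and $F(y|q)$ is continuously differentiable in $q$, with a derivative that has the sign of $-y$. This last property is the \emph{rotation order}. Let
\[
h(v)=\frac{1-G(v)}{g(v)},\qquad \psi(v)=v-h(v).
\]
Throughout we maintain GHL's hazard rate condition (their Assumption~2).

\begin{assumH}
The function $h$ is strictly decreasing.
\end{assumH}

Thus $\psi$ is a continuous, strictly increasing bijection from $[0,1]$ onto $I=[-h(0),1]$.

\subsection{The buyer's problem}

A \emph{plan} $a=(q,z)$ consists of a trial size $q\in[0,1]$ and a measurable rule $z:\mathbb R\to[0,1-q]$ for second-stage consumption. Its expected total consumption, and its worth at a first-stage valuation $x\in\mathbb R$, are
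\[
C(a)=q+E_q[z(v_2)],\qquad W(a,x)=qx+E_q[(x+v_2)z(v_2)].
\]
The worth of a plan is affine in the valuation:
\begin{equation}\label{eq:affine}
W(a,y)=W(a,x)+(y-x)C(a).
\end{equation}

Like GHL, we consider direct mechanisms $\{q_1(r),q_2(r,r_2),t(r,r_2)\}$, where $r$ and $r_2$ are the two reports. The three rules are measurable and expected payments are finite. If the second report is truthful, the first report $r$ leads to the plan $a(r)=(q_1(r),q_2(r,\cdot))$ and the expected payment $T(r)=E_{q_1(r)}[t(r,v_2)]$. A truthful buyer therefore obtains
\[
U(v)=W(a(v),v)-T(v).
\]
A mechanism is \emph{IC} if two conditions hold. After a truthful first report, a truthful second report is optimal for every $v_2$. And no first report, followed by any rule for the second report, gives type $v$ more than $U(v)$.

We will apply the following standard fact twice.

\begin{lem}\label{lem:convex}
Let $\phi$ and $c$ be real functions on an interval such that $\phi(y)\ge\phi(x)+(y-x)c(x)$ for all $x,y$. Then $c$ is nondecreasing and $\phi(y)-\phi(x)=\int_x^y c(s)\rmd s$.
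\end{lem}

\subsection{The seller's problem}

The seller solves\footnote{GHL write second-stage IC in its equivalent envelope form and evaluate a first-stage lie at the best second report. The constraints are the same as ours.}
\[
\text{Problem (O):}\qquad \max\; R=\int_0^1T(v)g(v)\rmd v\quad\text{over IC mechanisms with }U\ge0 .
\]

\begin{lem}\label{lem:revenue}
In every IC mechanism, $C(a(v))$ is nondecreasing in $v$, and
\[
R=\int_0^1W(a(v),\psi(v))\,g(v)\rmd v-U(0).
\]
\end{lem}

The relaxed problem, Problem (O-R), is to maximize this integral over all assignments of plans to types. Its value is an upper bound for Problem (O).

\section{The solution to Problem (O-R)}\label{sec:OR}

We maximize type by type. At valuation $x$ and trial size $q$, it is best to take the whole remainder when $x+v_2\ge0$ and nothing otherwise. The resulting worth is
\begin{equation}\label{eq:pi}
\pi(q,x)=qx+(1-q)E_q[(x+v_2)^+]=x+(1-q)\int_{-\infty}^{-x}F(y|q)\rmd y .
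\end{equation}
The second equality comes from taking expectations in $(x+v_2)^+=x+v_2+\int_{-\infty}^{-x}\mathbf 1\{v_2\le y\}\rmd y$. The function $\pi$ is continuous by dominated convergence, since $F(y|q)\le F(y|1)$ for $y<0$. Hence we can define
\[
S(x)=\max_{q\in[0,1]}\pi(q,x)=\max_a W(a,x).
\]

Let $q_1^*(v)$ be \emph{any} measurable selection of maximizers of $\pi(\cdot,\psi(v))$.\footnote{One exists: the largest maximizer is upper semicontinuous in $v$. In GHL's notation, $\pi(q,\psi(v))$ is $\Pi(q,v)$.} Set
\[
q_2^*(v,v_2)=(1-q_1^*(v))\,\mathbf 1\{\psi(v)+v_2\ge0\},\qquad a^*(v)=(q_1^*(v),q_2^*(v,\cdot)).
\]
Then $W(a^*(v),\psi(v))=S(\psi(v))$, so $a^*$ solves Problem (O-R). Define the \emph{demand} $Q:I\to[0,1]$ by\footnote{The second equality could fail only with an atom at the threshold, that is, if $q_1^*(v)=\psi(v)=0$. This cannot happen, because $\pi(\frac12,0)>0=\pi(0,0)$.}
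\begin{equation}\label{eq:Q}
Q(\psi(v))=C(a^*(v))=1-(1-q_1^*(v))F(-\psi(v)|q_1^*(v)).
\end{equation}
The next lemma is the law of demand, together with the usual formula for consumer surplus.

\begin{lem}\label{lem:demand}
The function $Q$ is nondecreasing, and $S(y)-S(x)=\int_x^yQ(s)\rmd s$ for all $x,y\in I$.
\end{lem}

This is all that the main theorem needs. The rest of this section recovers GHL's description of $q_1^*$.

\begin{lem}\label{lem:cutoff}
We have $q_1^*(v)<1$ for all $v$. There is a cutoff $\tilde v\in[0,\psi^{-1}(0))$ such that $q_1^*(v)>0$ for $v>\tilde v$, while $q_1^*(v)=q_2^*(v,0)=0$ for $v<\tilde v$.
\end{lem}

For monotonicity of the trial size we use the same hypotheses as GHL. For $q\in(0,1)$, let
\[
\xi(y,q)=\frac{\partial}{\partial q}\big[(1-q)F(y|q)\big],
\]
which has the sign of their marginal rate of substitution. The first part of the next assumption is their Assumption~1. The second part permits differentiation under the integral in \eqref{eq:pi}, a step they take without comment.

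\begin{assumM}
Let $q\in(0,1)$. If $y<y'$ and $\xi(y,q)\le0$, then $\xi(y',q)<0$. Moreover, the partial derivative of $\pi$ in $q$ is $\pi_q(q,x)=\int_{-\infty}^{-x}\xi(y,q)\rmd y$.
\end{assumM}

GHL either take the maximizer to be unique, which implies (a) below, or impose (b); see their Remark~3.

\begin{lem}\label{lem:mono}
Under Assumption M, every type with $q_1^*(v)>0$ satisfies
\begin{equation}\label{eq:foc}
\int_{-\infty}^{-\psi(v)}\xi(y,q_1^*(v))\rmd y=0 .
\end{equation}
Furthermore, $q_1^*$ is strictly increasing on $[\tilde v,1]$ if either of the following holds:
\begin{enumerate}
\item[(a)] for each $v$, $\pi(\cdot,\psi(v))$ has at most one positive maximizer;
\item[(b)] for $y\le0$ and $0<q<q'<1$, $\xi(y,q)\le0$ implies $\xi(y,q')<0$.
\end{enumerate}
\end{lem}

\section{The solution to Problem (O)}\label{sec:O}

\subsection{Optimal direct mechanism}

GHL's prices are $p_2^*(v)=h(v)$ and
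\begin{equation}\label{eq:p1}
\begin{split}
p_1^*(v)={}&(1-q_1^*(v))\left[\int_{-\infty}^{-\psi(v)}F(y|q_1^*(v))\rmd y-h(v)\right]\\
&+\int_0^v(1-q_1^*(s))F(-\psi(s)|q_1^*(s))\rmd s .
\end{split}
\end{equation}
Their payment rule is $t^*(v,v_2)=p_1^*(v)+p_2^*(v)q_2^*(v,v_2)$. Under the \emph{try-and-decide contract} with index $r$, the buyer pays $p_1^*(r)$, consumes $q_1^*(r)$, and may then buy the remainder at $p_2^*(r)$ per unit. A menu \emph{implements} a direct mechanism if every type has an optimal strategy that produces the mechanism's allocations and payments.

\begin{prop}\label{prop:main}
Under Assumption H, the menu $\{p_1^*(r),q_1^*(r);p_2^*(r)\}_{r\in[0,1]}$ implements $(q_1^*,q_2^*,t^*)$, and this direct mechanism solves Problem (O).
\end{prop}

\subsection{Proof of Proposition \ref{prop:main}}

\emph{The contracts are two-part tariffs.} Let
\[
u(v)=\int_0^vQ(\psi(s))\rmd s,\qquad K(v)=S(\psi(v))-u(v).
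\]
Substituting \eqref{eq:pi} and \eqref{eq:Q} into \eqref{eq:p1} gives
\[
p_1^*(r)=\big[S(\psi(r))-\psi(r)\big]-(1-q_1^*(r))h(r)+\big[r-u(r)\big]=K(r)+h(r)q_1^*(r).
\]
So contract $r$ charges the fee $K(r)$, plus $h(r)$ for every unit consumed in either stage.

\medskip\noindent
\emph{No deviation pays.} Suppose type $v$ takes contract $r$. Whatever he does next, he follows some plan $a$, and by \eqref{eq:affine} his payoff is
\begin{equation}\label{eq:free}
W(a,v)-h(r)C(a)-K(r)=W(a,v-h(r))-K(r)\le S(v-h(r))-K(r).
\end{equation}
With $r=v$ and $a=a^*(v)$, he gets exactly $S(\psi(v))-K(v)=u(v)\ge0$. For any $r$, we have $s-h(r)\in I$ for all $s\in[0,1]$, so Lemma~\ref{lem:demand} gives
\begin{equation}\label{eq:key}
S(v-h(r))-K(r)=u(r)+\int_r^vQ(s-h(r))\rmd s\le u(r)+\int_r^vQ(s-h(s))\rmd s=u(v).
\end{equation}
Indeed, $Q$ is nondecreasing and $h$ is decreasing, so $Q(s-h(s))-Q(s-h(r))$ is nonnegative for $s\ge r$ and nonpositive for $s\le r$. Its integral from $r$ to $v$ is therefore nonnegative whether $v\ge r$ or $v\le r$. Hence it is optimal for type $v$ to take contract $v$ and follow $a^*(v)$, and the menu implements $(q_1^*,q_2^*,t^*)$.

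\medskip\noindent
\emph{The mechanism is optimal.} Every reporting strategy in the direct mechanism amounts to choosing a contract and a rule for buying the remainder, so none yields more than $U(v)=u(v)$. After a truthful first report, a truthful second report buys the remainder exactly when $v+v_2\ge h(v)$, which is optimal. Thus the mechanism is IC, with $U\ge0$ and $U(0)=0$. By Lemma~\ref{lem:revenue}, it earns $\int_0^1S(\psi(v))g(v)\rmd v$, and no IC mechanism with $U(0)\ge0$ earns more. \qed

\subsection{Implementation}

GHL's comparisons of payments across types follow from \eqref{eq:free} and \eqref{eq:key} by revealed preference.

\begin{lem}\label{lem:pay}
\begin{enumerate}
\item[(i)] Types $v<\tilde v$ pay nothing: $p_1^*(v)=t^*(v,0)=0$.
\item[(ii)] At the cutoff, $p_1^*(\tilde v)=S(\psi(\tilde v))+q_1^*(\tilde v)h(\tilde v)\ge0$, and the first term is zero if $\tilde v>0$.\footnote{GHL state this formula without the first term. The term is needed when even the lowest type has positive virtual surplus. By \eqref{eq:pi}, this happens if $F(\cdot|q)$ is $N(0,\sigma^2q^2)$ with $\sigma$ large.} Under the hypotheses of Lemma~\ref{lem:mono}, with (a) or (b), $p_1^*$ is strictly increasing on $[\tilde v,1]$.
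\item[(iii)] The unit price $p_2^*$ is strictly decreasing, and $p_2^*(1)=0$.
\item[(iv)] The price of the whole good, $p_1^*+(1-q_1^*)p_2^*$, is strictly decreasing on $[0,1]$.
\item[(v)] The expected payment is strictly increasing on $[\tilde v,1]$.
\end{enumerate}
\end{lem}

Types below $\tilde v$ neither consume nor pay, so they can simply stay out. Deleting their contracts creates no new deviation for any type. This gives GHL's Proposition~2, which is the first statement below. The second holds because \eqref{eq:free} covers every plan, whatever its trial size.

\begin{prop}\label{prop:impl}
The smaller menu $\{p_1^*(r),q_1^*(r);p_2^*(r)\}_{r\in[\tilde v,1]}$ implements the optimal mechanism. So does the menu of two-part tariffs $\{K(r),h(r)\}_{r\in[\tilde v,1]}$, under which the buyer chooses both quantities himself.
\end{prop}

\section{Discussions}\label{sec:disc}

\subsection{Monotonicity and global IC}

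GHL show by example that an increasing trial size need not be implementable. By Lemma~\ref{lem:revenue}, the quantity that IC forces to be monotone is expected \emph{total} consumption. In their example, $G$ is uniform and $F(y|q)=\Phi(y/q)$, where $\Phi$ is the standard normal distribution function. A type with $x=\psi(v)\in(0,1)$ tries $x^2$ units and receives the rest if $x+v_2\ge0$. His expected total consumption is $1-(1-x^2)\Phi(-1/x)$. This is below one and tends to one as $x\downarrow0$, so it cannot be nondecreasing. For the solution of the relaxed problem, Lemma~\ref{lem:demand} rules out such behavior, however $q_1^*$ varies.

\subsection{The role of the assumptions}

The proof of Proposition~\ref{prop:main} does not use Assumption M or conditions (a) and (b). It uses the rotation order only to make $\pi$ continuous, so that a measurable maximizer exists. These hypotheses matter for the shape of the optimal trial, and not for its implementability.

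The proof also never differentiates $q_1^*$ or $h$. GHL's double integral contains the derivative of $q_1^*$ and, as written, treats that function as absolutely continuous, although it jumps at the cutoff in their numerical example. Inequality \eqref{eq:key} covers deviations across a jump with no extra argument.

\section{Concluding Remarks}\label{sec:concl}

We have shown that the optimality of try-and-decide contracts follows from the usual revenue bound and the law of demand. Pricing all units at the inverse hazard rate makes a truthful buyer want the trial that the seller wants. The trial size can then be maximized out, and its failure of single crossing never enters the proof.

The argument does rely on the distribution of $v_2$ being independent of the first-stage type, given the trial size. Without this, \eqref{eq:affine} generally fails, and our proof does not reach that extension, which GHL pose as an open problem.

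\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:convex}}

For $x<y$, the hypothesis applied in both directions gives
\[
(y-x)c(x)\le\phi(y)-\phi(x)\le(y-x)c(y).
\]
So $c$ is nondecreasing, and hence Riemann integrable on $[x,y]$. Summing these bounds over any partition of $[x,y]$ places $\phi(y)-\phi(x)$ between the lower and upper sums of $c$. \qed

\subsection{Proof of Lemma \ref{lem:revenue}}

Type $v$ can report $r$ and then report $v_2$ truthfully. By IC and \eqref{eq:affine},
\[
U(v)\ge W(a(r),v)-T(r)=U(r)+(v-r)C(a(r)).
\]
By Lemma~\ref{lem:convex}, $C(a(\cdot))$ is nondecreasing and $U(v)=U(0)+\int_0^vC(a(s))\rmd s$. Changing the order of integration gives $\int_0^1U(v)g(v)\rmd v=U(0)+\int_0^1h(v)C(a(v))g(v)\rmd v$. Subtract this from $\int_0^1W(a(v),v)g(v)\rmd v$ and apply \eqref{eq:affine}. \qed

\subsection{Proof of Lemma \ref{lem:demand}}

Let $x,y\in I$ and write $x=\psi(v)$. By \eqref{eq:affine},
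\begin{equation}\label{eq:sub}
S(y)\ge W(a^*(v),y)=S(x)+(y-x)Q(x).
\end{equation}
Now apply Lemma~\ref{lem:convex}. \qed

\subsection{Proof of Lemma \ref{lem:cutoff}}

By \eqref{eq:pi}, $\pi(0,x)=\max\{x,0\}$ and $\pi(\frac12,x)>x=\pi(1,x)$. Hence $S(x)\ge0$ and $S(x)>x$. It follows that $q=1$ is never a maximizer, and that $q=0$ is one only if $S(x)=0$.

Let $\tilde v=\inf\{v:S(\psi(v))>0\}$. By Lemma~\ref{lem:demand}, $S$ is continuous and nondecreasing on $I$. Since $S(0)>0$ and $\psi(0)<0$, we have $\tilde v<\psi^{-1}(0)$. For $v>\tilde v$ we have $S(\psi(v))>0$, so zero is not a maximizer. For $v<\tilde v$ we have $S(\psi(v))=S(\psi(\tilde v))=0$, so \eqref{eq:sub} with $y=\psi(\tilde v)$ forces $Q(\psi(v))=0$. Thus $q_1^*(v)=q_2^*(v,0)=0$. \qed

\subsection{Proof of Lemma \ref{lem:mono}}

Write $q_v=q_1^*(v)$. A positive maximizer is interior by Lemma~\ref{lem:cutoff}, which gives \eqref{eq:foc}.

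Let $q_w>0$. If $\xi(-\psi(w),q_w)\ge0$, Assumption M would make the integrand in \eqref{eq:foc} for type $w$ positive at every $y<-\psi(w)$, which is impossible. Using Assumption M once more, and then \eqref{eq:foc}, we obtain
\begin{equation}\label{eq:sign}
\xi(y,q_w)<0\ \text{ for all }y\ge-\psi(w),\qquad\text{and so}\qquad \pi_q(q_w,\psi(v))<0\ \text{ for all }v<w .
\end{equation}
Now take $\tilde v\le v<w$, so that $q_w>0$. By \eqref{eq:foc} and \eqref{eq:sign}, $q_v\ne q_w$. Suppose for a contradiction that $q_v>q_w$.

\emph{Under (a).} We first check that $q_1^*$, which is positive on $[v,w]$, is continuous there. Let $s_n\to s$ in $[v,w]$. Every limit point of $q_{s_n}$ maximizes $\pi(\cdot,\psi(s))$, so it is $q_s$ or zero. Zero would require $s=\tilde v$, and hence $\psi(s)<0$. Then \eqref{eq:Q} would give $Q(\psi(s_n))\to0$ along a subsequence, whereas $Q(\psi(s_n))\ge Q(\psi(v))\ge q_v>0$.

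By continuity, every $q\in(q_w,q_v)$ equals $q_s$ for some $s\in(v,w)$, so $\pi_q(q,\psi(v))<0$ by \eqref{eq:sign}. Therefore $\pi(q_v,\psi(v))<\pi(q_w,\psi(v))$, contradicting the optimality of $q_v$.

\emph{Under (b).} We have $\xi(y,q)<0$ whenever $y\ge-\psi(w)$ and $q\in[q_w,q_v]$. For $y\le0$ this follows from \eqref{eq:sign} and (b), and for $y>0$ from the rotation order. Hence $(1-q_v)F(y|q_v)<(1-q_w)F(y|q_w)$ for all $y\ge-\psi(w)$. Integrating over $[-\psi(w),-\psi(v)]$ and using \eqref{eq:pi},
\[
\big[\pi(q_v,\psi(v))-\pi(q_w,\psi(v))\big]+\big[\pi(q_w,\psi(w))-\pi(q_v,\psi(w))\big]<0 .
\]
Both brackets are nonnegative by optimality, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:pay}}

Write $q_v=q_1^*(v)$ and $C_v=C(a^*(v))$. The advance payment, the price of the whole good, and the expected payment of type $v$ are, respectively,
\[
K(v)+h(v)q_v,\qquad K(v)+h(v),\qquad T(v)=K(v)+h(v)C_v .
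\]
The proof of Lemma~\ref{lem:cutoff} shows that $u=0$ on $[0,\tilde v]$, and that $S\circ\psi=0$ on this interval if $\tilde v>0$. This gives (i) and the value of $p_1^*(\tilde v)$ in (ii). Part (iii) follows from Assumption H and $G(1)=1$.

By \eqref{eq:free} and \eqref{eq:key}, type $v$ cannot gain by carrying out $a^*(v)$ under the tariff of type $w$. That is, for all $v$ and $w$,
\begin{equation}\label{eq:cheap}
K(v)+h(v)C_v\le K(w)+h(w)C_v .
\end{equation}

For (iv), let $v<w$. Equation \eqref{eq:Q} gives $C_w<1$, because either $q_w\in(0,1)$, or $q_w=0$ and $\psi(w)<0$. So $h(w)(1-C_w)<h(v)(1-C_w)$. Adding this to \eqref{eq:cheap} with $v$ and $w$ exchanged yields $K(w)+h(w)<K(v)+h(v)$.

For (ii) and (v), let $\tilde v\le v<w$. By \eqref{eq:cheap} and $C_v\ge q_v$,
\begin{align*}
p_1^*(w)-p_1^*(v)&\ge(h(v)-h(w))(C_v-q_v)+h(w)(q_w-q_v)\ge h(w)(q_w-q_v),\\
T(w)-T(v)&\ge h(w)(C_w-C_v).
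\end{align*}
In (ii), Lemma~\ref{lem:mono} gives $q_w>q_v$. For (v), we claim that $C_w>C_v$. Since $q_w\in(0,1)$, the plan $a^*(w)$ with positive probability buys the remainder although $\psi(v)+v_2<0$. So it is not optimal at $\psi(v)$, and by \eqref{eq:affine} and \eqref{eq:sub},
\[
(\psi(w)-\psi(v))\,C_w>S(\psi(w))-S(\psi(v))\ge(\psi(w)-\psi(v))\,C_v .
\]
Both lower bounds above are therefore nonnegative, and they are positive when $w<1$. For $w=1$, strictness follows by inserting a type between $v$ and $1$. \qed

\end{document}
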